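\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{algorithm}
\usepackage[noend]{algpseudocode}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{fact}{Fact}
\theoremstyle{definition}
\newtheorem{defi}{Definition}

\newcommand{\C}{\mathcal{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\eps}{\varepsilon}
\newcommand{\OPT}{\mathrm{OPT}}
\newcommand{\per}{\operatorname{per}}
\newcommand{\den}{\operatorname{den}}
\newcommand{\ID}{\mathrm{ID}}
\newcommand{\PO}{\mathrm{PO}}

\title{Optimal local approximation of covering and packing problems\\ in planar networks, and the role of identifiers}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We characterise the best approximation ratio that a deterministic constant-time distributed algorithm can achieve on planar graphs of bounded degree, for every locally checkable covering or packing problem whose optimum is linear in the size of the graph. The ratio equals a purely combinatorial quantity: the largest factor that is lost in a periodic graph by insisting on a periodic solution. The same formula holds in every hereditary hyperfinite class of bounded degree, in particular under any excluded minor.

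We use this to settle the planar case left open by G\"o\"os, Hirvonen and Suomela, who proved that identifiers do not improve local approximation in bounded-degree classes closed under lifts. In planar graphs they do. For minimum edge dominating set in planar graphs of arbitrary degree the optimal ratio with identifiers is $3$, whereas no anonymous algorithm has ratio below $7/2$. All our algorithms work in the $\mathcal{CONGEST}$ model.
\end{abstract}

\section{Introduction}

A distributed algorithm is \emph{local} if the number of its communication rounds does not depend on the size of the network. Two questions run through the study of deterministic local algorithms. How good a solution can they find? Do they need unique identifiers to find it?

G\"o\"os, Hirvonen and Suomela \cite{GHS} answered the second question for bounded-degree classes that are closed under lifts. For a large family of problems, any ratio achievable with identifiers (the ID model) is also achievable with only a port numbering and an orientation (the PO model). A lift of a planar graph need not be planar, and they left planar graphs open. Wawrzyniak \cite{Waw} then showed that a minimum dominating set (MDS) of a planar graph can be approximated within a constant factor without identifiers. He proposed to compare the two models further and to narrow the gap between the upper and lower bounds.

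The first question has been answered in planar graphs for several individual problems. The hard instances in these results are always highly symmetric: a path, the square lattice, the triangular lattice. Identifiers can be placed so that all translates of a vertex look alike, and the algorithm is then forced to return a periodic solution.

We prove that in bounded degree this is the \emph{only} obstacle, whatever the covering or packing problem. A single algorithm does as well on every planar graph as periodic solutions do on periodic graphs. Anonymous algorithms face further obstacles, and so the two models differ in planar graphs.

\subsection{Related Work}

Anonymous networks were first studied by Angluin \cite{Ang}. Naor and Stockmeyer \cite{NS} used Ramsey's theorem to show that, for locally checkable labellings, a local algorithm needs only the relative order of the identifiers. Ramsey-type lower bounds for approximation are due to Czygrinow, Ha\'n\'ckowiak and Wawrzyniak \cite{CHW}; see also Lenzen and Wattenhofer \cite{LW}. Our lower bound is a general form of the arguments in \cite{CHW,GHS,HLS}.

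For MDS in planar graphs, Lenzen, Pignolet and Wattenhofer \cite{LPW} obtained a constant ratio, and Hilke, Lenzen and Suomela \cite{HLS} excluded every ratio below $7$. After a series of improvements, Amiri and Siebertz \cite{AS} reached $7+\eps$; see also Picavet \cite{Pic}. Amiri, Siebertz and Wawrzyniak \cite{ASW} reached $7$, and found the optimal ratios for total and red-blue domination. The algorithms of \cite{AS,ASW} allow unbounded degrees. They round a linear program, and they are optimal when the rounding bound happens to match a known hard instance.

There are two general results of a different kind. Bonamy et al.\ \cite{BDG} transfer a given planar algorithm to graphs of bounded genus. Boudier et al.\ \cite{BKM} classify all local optimisation problems in directed cycles, where the best deterministic local algorithm gives the same output at every node. Their classification is the closest predecessor of our main theorem. We know of no such result for planar graphs.

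For minimum edge dominating set (EDS) in general graphs of maximum degree $\Delta\ge2$, Suomela \cite{Suo} proved that the optimal anonymous ratio is $4-1/\lfloor\Delta/2\rfloor$. The main application in \cite{GHS} is that identifiers do not improve this value.

Our proof uses local random partitions in the style of Hassidim et al.\ \cite{HKNO} and the correlated sampling of Kleinberg and Tardos \cite{KT}. The use of minimal improving sets is in the spirit of Petridis \cite{Pet}. The alternative between breaking symmetry and finding a period recalls Krieger's marker lemma \cite{Kri}.

\subsection{Main Results and Organisation}

For a problem $\Pi$ and a class $\C$, let $\alpha_{\ID}(\Pi,\C)$ and $\alpha_{\PO}(\Pi,\C)$ be the infima of the ratios of deterministic local algorithms in the two models. The \emph{periodicity gap} $\rho(\Pi,\C)$ compares the best periodic solution with the best solution, and takes the worst case over all periodic graphs built from $\C$. For example, the only translation-invariant dominating set of the triangular lattice is the whole vertex set, while a set of density $1/7$ suffices. This lattice has gap $7$. Exact definitions are in Section~\ref{sec:model}.

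\begin{theorem}\label{thm:main}
Let $\C$ be a hereditary hyperfinite class of bounded degree, and let $\Pi$ be a local covering or packing problem with linear optimum on $\C$. Then
\[
\alpha_{\ID}(\Pi,\C)=\rho(\Pi,\C).
\]
If $\C$ excludes a fixed minor, in particular if its graphs are planar, then the only groups of periods that occur in $\rho(\Pi,\C)$ are $\Z$, $\Z^2$ and the fundamental group of the Klein bottle.
\end{theorem}

Thus one obtains a local algorithm by proving an inequality about periodic graphs, with no distributed computation involved. We use this method to show that the theorem of \cite{GHS} fails for planar graphs, already for the problem that was its main application.

\begin{theorem}\label{thm:sep}
\begin{enumerate}
\item[(a)] For EDS in all planar graphs, $\alpha_{\ID}=3$ and $\alpha_{\PO}\ge 7/2$. For EDS in planar graphs of maximum degree at most $4$, $\alpha_{\ID}=3$ and $\alpha_{\PO}=7/2$.
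\item[(b)] For MDS in planar graphs of maximum degree at most $4$ without $4$-cycles, $\alpha_{\ID}=3$ and $\alpha_{\PO}=5$.
\end{enumerate}
\end{theorem}

Section~\ref{sec:alg} presents the algorithm. Section~\ref{sec:analysis} analyses it and proves Theorem~\ref{thm:main}. Theorem~\ref{thm:sep} is proved in Section~\ref{sec:sep}, and Section~\ref{sec:concl} lists what remains open.

\subsection{Model and Notation}\label{sec:model}

Graphs are simple, and $|G|$ is the number of vertices of $G$. Unless stated otherwise, degrees are at most $\Delta$. The ball $B(v,k)$ is the subgraph induced by the vertices at distance at most $k$ from $v$, rooted at $v$. It has at most $\beta(k):=1+\Delta+\dots+\Delta^k$ vertices. For a vertex set $F$, we write $\partial F$ for the number of edges with exactly one end in $F$. A \emph{selection} is a set of \emph{elements}, that is, of vertices and edges.

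In the ID model the vertices have distinct identifiers of $O(\log n)$ bits. In an algorithm of \emph{radius} $t$, the output of $v$ depends only on $B(v,t)$ and the identifiers in it. Our lower bound holds even if the identifiers are $1,\dots,n$ and $n$ is known. In the PO model there are no identifiers, each vertex numbers its incident edges, and each edge is oriented.

An \emph{ordered graph} has a linear order on its vertices. Each vertex \emph{owns} itself and the edges to its larger neighbours, and it decides which of these elements are selected. Let $\tau_k(v)$ be the isomorphism type of the ordered ball $B(v,k)$. There are finitely many types for each $k$, and an isomorphism between two finite ordered graphs is unique if it exists. An \emph{OI-algorithm} of radius $t$ is one whose output at $v$ depends only on $\tau_t(v)$. It runs in the ID model in constant time with $O(\log n)$-bit messages, because a ball contains boundedly many identifiers.

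\begin{defi}
A class $\C$ of finite graphs is \emph{hereditary} if it is closed under induced subgraphs. It is \emph{hyperfinite} if for each $\delta>0$ there is $K(\delta)$ such that every $G\in\C$ has a partition into connected parts of at most $K(\delta)$ vertices, with at most $\delta|G|$ edges between different parts.
\end{defi}

By the separator theorems, every bounded-degree class that excludes a fixed minor is hyperfinite \cite{LT,AST}. Throughout, $\C$ is hereditary and hyperfinite, with maximum degree at most $\Delta$.

\begin{defi}
A \emph{local problem} asks for a set $S$ of vertices, or for a set $S$ of edges. For some constant $r\ge1$, each vertex $v$ accepts or rejects $S$ according to the isomorphism type of the unordered ball $B(v,r)$ with $S$ marked. The set is \emph{feasible} if all vertices accept it.

In a \emph{covering} problem we minimise $|S|$. Every vertex accepts the set of all vertices (respectively edges), and a vertex that accepts a set also accepts its supersets. In a \emph{packing} problem we maximise $|S|$. Every vertex accepts the empty set, and a vertex that accepts a set also accepts its subsets. The problem has \emph{linear optimum} on $\C$ if, for some $c>0$, every $G\in\C$ without isolated vertices has $\OPT(G)\ge c|G|$.
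\end{defi}

Vertex cover, edge cover, dominating set, edge dominating set, independent set and matching are all of this kind. So are total domination and distance-$d$ domination. Where necessary, isolated vertices are exempted from the constraints.

\begin{defi}\label{def:periodic}
A \emph{periodic graph} over $\C$ is a pair $(H,\Gamma)$. Here $H$ is a connected, possibly infinite graph whose finite induced subgraphs belong to $\C$, and $\Gamma$ is a group of automorphisms of $H$ such that
\begin{enumerate}
\item[(i)] $\Gamma$ acts freely on $V(H)$, with finitely many orbits;
\item[(ii)] $\Gamma$ preserves some linear order on $V(H)$;
\item[(iii)] for each $\delta>0$ there is a finite nonempty $F\subseteq V(H)$ with $\partial F\le\delta|F|$.
\end{enumerate}
\end{defi}

By (i) and (ii), $\Gamma$ has no torsion. Hence it acts freely on the edges too, and it is trivial if $H$ is finite. The \emph{density} of a $\Gamma$-invariant selection is the number of its orbits divided by the number of vertex orbits.

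\begin{defi}
For a covering problem, let $\per(H,\Gamma)$ be the least density of an invariant feasible set, and let
\[
\den(H):=\lim_{\delta\to0}\ \inf\Bigl\{\frac{\OPT(H[F])}{|F|}: 0<|F|<\infty,\ \partial F\le\delta|F|\Bigr\}.
\]
The \emph{gap} of $(H,\Gamma)$ is $\per(H,\Gamma)/\den(H)$. For a packing problem, take the greatest density and the supremum instead; the gap is then $\den(H)/\per(H,\Gamma)$, possibly infinite. Finally, $\rho(\Pi,\C)$ is the supremum of $1$ and of the gaps of all infinite periodic graphs over $\C$.
\end{defi}

If the optimum is linear and $H$ is infinite, then $\den(H)>0$, since $H[F]$ has at most $\partial F$ isolated vertices.

\section{Optimal approximation in the ID model}

\subsection{Algorithm}\label{sec:alg}

It is convenient to replace constraints by penalties. A \emph{cost function} $\varphi$ of radius $r\ge1$ assigns a real number $\varphi(G,S,v)$ to each vertex $v$, depending only on the isomorphism type of the unordered ball $B(v,r)$ with the selection $S$ marked. For finite $G$ put
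\[
\varphi(G,S):=\sum_v\varphi(G,S,v),\qquad \varphi^*(G):=\min_S\varphi(G,S).
\]
For a periodic graph, let $\per_\varphi(H,\Gamma)$ be the minimum, over invariant $S$, of the mean of $\varphi(H,S,v)$ over the vertex orbits. Define $\den_\varphi(H)$ like $\den(H)$ for covering problems, with $\varphi^*$ in place of $\OPT$. For finite $H$ both quantities equal $\varphi^*(H)/|H|$.

We fix two cost functions of radius $r$. The algorithm pays $\varphi$, and it is compared with the optimum of $\psi$. We assume that
\begin{equation}\label{eq:hyp}
\per_\varphi(H,\Gamma)\le\den_\psi(H)\quad\text{for every finite or infinite periodic graph over }\C .
\end{equation}
The goal is a selection with $\varphi(G,S)\le\psi^*(G)+\eps|G|$. Let $L:=4\beta(r)L_0$, where $L_0\ge1$ bounds the absolute values of $\varphi$ and $\psi$ at a single vertex.

The algorithm rests on two observations. First, there is a radius $t$ such that every input is handled well by \emph{some} OI-algorithm of radius $t$ (Lemma~\ref{lem:nonuniform}, applied with $\eps/2$). There are only finitely many OI-algorithms $B_1,\dots,B_J$ of this radius, so we can run them all. The vertices cannot tell which one was best. The second observation is that they need not know: two selections can be merged locally into one that is almost as cheap as the cheaper of the two.

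\begin{algorithm}[ht]
\caption{LocalMinimise$(G)$}
\begin{algorithmic}[1]
\State $S:=B_1(G)$
\For{$j:=2,\dots,J$}
  \State $S:=\textit{Merge}(S,B_j(G),\eps/(2J))$
\EndFor
\State \Return $S$
\end{algorithmic}
\end{algorithm}

To merge $S_1$ and $S_2$ we look for a set $W$ on which to use $S_1$. Put
\[
g(v):=\varphi(G,S_1,v)-\varphi(G,S_2,v),\qquad f(W):=\sum_{v\in W}g(v)+L\,\partial W .
\]
A set $P\subseteq V(G)\setminus W$ is \emph{improving} for $W$ if $f(W\cup P)<f(W)$ and no proper subset of $P$ has this property.

\begin{algorithm}[ht]\floatname{algorithm}{Function}
\caption{Merge$(S_1,S_2,\eta)$}
\begin{algorithmic}[1]
\State $K:=K(\eta/(4L))$, \ $W:=\emptyset$
\For{$\lceil 2(\Delta+2)LK/\eta\rceil+1$ iterations}
  \State add to $W$, simultaneously, all sets of size at most $K$ that are improving for $W$
\EndFor
\State on the elements it owns, each $v\in W$ copies $S_1$ and each $v\notin W$ copies $S_2$
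\State \Return the resulting selection
\end{algorithmic}
\end{algorithm}

The improving sets may overlap. Since we take all of them, no symmetry has to be broken.

\subsection{Analysis}\label{sec:analysis}

We write $n:=|G|$ and begin with two simple facts.

\begin{fact}\label{fac:lip}
(a) Deleting $m$ edges from $G$ and from $S$ changes each of $\varphi(G,S)$, $\varphi^*(G)$ and $\psi^*(G)$ by at most $Lm$.
(b) If the vertices of $W$ copy $S_1$ and the others copy $S_2$, the resulting selection costs at most $\varphi(G,S_2)+f(W)$.
\end{fact}
\begin{proof}
At most $2\beta(r)$ vertices lie within distance $r$ of the ends of a given edge, and the cost of each can change by at most $2L_0$. In (a), only vertices that are this close to a deleted edge change their cost. In (b), a vertex that is not this close to an edge leaving $W$ has the same cost as in $S_1$ if it lies in $W$, and the same as in $S_2$ otherwise.
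\end{proof}

\begin{fact}\label{fac:equi}
Let $(H,\Gamma)$ satisfy Definition~\ref{def:periodic}(i) with $m$ vertex orbits. Every finite $F\subseteq V(H)$ has $|F|/m\pm m\,\partial F$ vertices in each orbit.
\end{fact}
\begin{proof}
An orbit of edges between two distinct vertex orbits is a perfect matching between them. So the numbers of vertices of $F$ in these two orbits differ by at most $\partial F$. The claim follows because $H$ is connected.
\end{proof}

Our first lemma deals with the function \textit{Merge}.

\begin{lemma}\label{lem:merge}
If $S_1$ and $S_2$ are computed by OI-algorithms, so is $S:=\textit{Merge}(S_1,S_2,\eta)$. For every ordered $G\in\C$,
\[
\varphi(G,S)\le\min\{\varphi(G,S_1),\varphi(G,S_2)\}+\eta n .
\]
\end{lemma}
\begin{proof}
For $P$ disjoint from $W$, the \emph{increment} $f(W\cup P)-f(W)$ is the sum of the increments of the components of $G[P]$. So improving sets are connected. The increment depends only on $g$ and $W$ on $P$ and its neighbours, so every iteration is local.

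We have $f(\emptyset)=0$ and $f(V(G))=\varphi(G,S_1)-\varphi(G,S_2)$. By Fact~\ref{fac:lip}(b), it suffices to show that the final set $W$ has $f(W)\le\min f+\eta n$.

The function $f$ is submodular. Let $P$ be improving for $W$, and let $U\supseteq W$. We claim that
\begin{equation}\label{eq:sound}
f(U\cup P)\le f(U).
\end{equation}
This is trivial if $P\subseteq U$. Otherwise the minimality of $P$ gives $f(W\cup(P\cap U))\ge f(W)>f(W\cup P)$, and \eqref{eq:sound} follows from
\[
f(U\cup P)+f(W\cup(P\cap U))\le f(U)+f(W\cup P).
\]
Apply \eqref{eq:sound} to the sets of one iteration, one after another. We see that $f(W)$ never increases and, by induction, that $W$ is always contained in some minimiser $U$ of $f$.

Suppose that $f(W)>f(U)+\eta n$ at the start of an iteration. Partition $G$ into parts of size at most $K$ with at most $\eta n/(4L)$ edges between them. Let $Q_1,Q_2,\dots$ be the intersections of the parts with $U\setminus W$. The sum of their increments equals $f(U)-f(W)$ plus $2L$ times the number of edges between different $Q_j$. Hence it is below $-\eta n/2$. A single increment is at least $-(\Delta+2)LK$. So at least $\eta n/(2(\Delta+2)LK)$ of the disjoint sets $Q_j$ have a negative increment, and each of them contains an improving set. Thus $W$ gains at least that many vertices. This cannot happen in all the iterations, and the lemma follows.
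\end{proof}

It remains to find one good algorithm of bounded radius for each input. We first do so for graphs that come with a colouring that exhibits their periods.

\begin{defi}
Let an ordered graph carry a colouring $\lambda$ with colours $1,\dots,N$, not necessarily proper. Let $\tau^\lambda_k(v)$ be the type of the ordered coloured ball $B(v,k)$. A vertex $v$ is \emph{$k$-periodic} if any two vertices of the same colour within distance $k$ of $v$ have the same type $\tau^\lambda_k$.
\end{defi}

\begin{lemma}\label{lem:copy}
For all $N$ and $\eps>0$ there are constants $k,C\ge1$ and an OI-algorithm, with access to the colours, that has the following property. On every ordered $N$-coloured $G\in\C$ its output $S$ satisfies
\[
\varphi(G,S)\le\psi^*(G)+\eps n+C|Z|,
\]
where $Z$ is the set of vertices that are not $k$-periodic.
\end{lemma}
\begin{proof}
Put $\eta:=\eps/4$. Let $\mathcal P$ be the family of connected ordered $N$-coloured graphs $H$, finite or infinite, with two properties: all finite induced subgraphs of $H$ lie in $\C$, and any two vertices of equal colour are related by an automorphism preserving order and colours. Let $\Gamma_H$ be the group of these automorphisms. Its orbits are the colour classes. It acts freely, because an automorphism that fixes a vertex fixes every ball around that vertex pointwise.

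\medskip\noindent\emph{Step 1: a selection for each $H\in\mathcal P$.}
Fix a $\Gamma_H$-invariant selection $S_H$ of least mean cost. There is $c_H\ge L$ such that every finite $F\subseteq V(H)$ satisfies
\begin{equation}\label{eq:piece}
\sum_{v\in F}\varphi(H,S_H,v)\le\psi^*(H[F])+\eta|F|+c_H\,\partial F .
\end{equation}
Indeed, for some $\delta>0$ the inequality holds without its last term whenever $\partial F\le\delta|F|$. If $H$ satisfies Definition~\ref{def:periodic}(iii), this follows from \eqref{eq:hyp} and Fact~\ref{fac:equi}. If not, then for small $\delta$ there is no such nonempty $F$. All other sets have $|F|<\partial F/\delta$, so $c_H:=\max\{L,2L/\delta\}$ works.

Put $K_H:=K(\eta/c_H)$ and $k_H:=K_H+r$. We say that a vertex $v$ of an ordered coloured graph \emph{matches} $H$ if
\[
\{\tau^\lambda_{k_H}(u):u\in B(v,N)\}=\{\tau^\lambda_{k_H}(x):x\in V(H)\}.
\]
A ball of radius $N$ in $H$ meets every orbit, so each vertex of $H$ matches $H$.

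\medskip\noindent\emph{Step 2: finitely many graphs $H$ suffice.}
Consider any sequence of vertices $v_j$ in ordered $N$-coloured graphs from $\C$, where $v_j$ is $j$-periodic. Pass to a subsequence along which $\tau^\lambda_\ell(v_j)$ is eventually constant for each $\ell$. The limiting balls are nested, and their union is a connected ordered coloured graph $H$ with a root $x$. Two vertices of $H$ of equal colour have isomorphic balls of every radius. These isomorphisms are unique, so they extend one another and form an automorphism. Thus $H\in\mathcal P$. We call $(H,x)$ a \emph{limit} of the sequence.

A matching condition consists of an integer and a finite set of types, so there are only countably many. Choose $H_1,H_2,\ldots\in\mathcal P$ representing all of them. Suppose that for every $j$ some $j$-periodic vertex $v_j$ matches none of $H_1,\dots,H_j$. The root of a limit matches some $H_i$, and hence so do infinitely many $v_j$. This is a contradiction. So there are $p$ and $k$ such that every $k$-periodic vertex matches one of $H_1,\dots,H_p$.

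The \emph{index} of a vertex is the least $i\le p$ such that it matches $H_i$, if there is one. It is determined by a ball of bounded radius. In a graph from $\mathcal P$, all vertices match the same graphs $H_i$. Taking a limit once more, we can therefore increase $k$ so that
\begin{equation}\label{eq:index}
\text{if $v$ is $k$-periodic, then all vertices of $B(v,r)$ have the same index as $v$.}
\end{equation}
Write $S_i,c_i,K_i,k_i$ for the objects belonging to $H_i$.

\medskip\noindent\emph{Step 3: the algorithm.}
A vertex $v$ of index $i$ finds $x\in V(H_i)$ with $\tau^\lambda_{k_i}(x)=\tau^\lambda_{k_i}(v)$. It copies the decision of $S_i$ on the elements owned by $x$, where incident edges correspond according to the order of the neighbours. As $S_i$ is invariant, the result depends only on $i$ and $\lambda(v)$. A vertex without an index selects nothing.

Let $V_i$ be the set of $k$-periodic vertices of index $i$. By \eqref{eq:index}, every edge leaving $V_i$ ends in $Z$. Partition each $G[V_i]$ into connected parts of size at most $K_i$, with at most $\eta|V_i|/c_i$ edges between them.

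Take a part $P\subseteq V_i$ and a vertex $v\in P$. There is an isomorphism $\theta$ from $B(v,k_i)$ onto a ball of $H_i$. The ball $B(v,k_i)$ contains $B(u,r+1)$ for each $u\in P$. So $F:=\theta(P)$ satisfies $H_i[F]\cong G[P]$ and $\partial F=\partial P$. By \eqref{eq:index}, every $w\in B(u,r)$ has index $i$, and so it makes the same decision as $\theta(w)$. Hence $\varphi(G,S,u)=\varphi(H_i,S_i,\theta(u))$, and \eqref{eq:piece} bounds the cost of $P$.

We sum over all parts and use $\sum_{P\subseteq V_i}\partial P\le 2\eta|V_i|/c_i+e_i$, where $e_i$ counts the edges between $V_i$ and $Z$. This gives
\[
\varphi(G,S)\le\sum_P\psi^*(G[P])+3\eta n+(\Delta\max_i c_i+L)|Z| .
\]
Finally, delete the edges between parts and the edges incident with $Z$. There are at most $\eta n/L+\Delta|Z|$ of them, and what remains consists of the parts and $|Z|$ isolated vertices. By Fact~\ref{fac:lip}(a),
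\[
\sum_P\psi^*(G[P])\le\psi^*(G)+\eta n+(\Delta+1)L|Z| .
\]
The two inequalities prove the lemma.
\end{proof}

Next we cut an arbitrary input into clusters to which Lemma~\ref{lem:copy} applies. We need two standard tools, whose proofs we include for completeness. The first is a version of the partition of \cite{HKNO}, and the second is from \cite{KT}.

\begin{fact}\label{fac:reiter}
For each $\delta>0$ there are $K$ and $r_0$ with the following property. In every ordered $G\in\C$, each vertex $v$ has a probability distribution $p_v$ on the vertices of $B(v,K)$, determined by $\tau_{r_0}(v)$, such that $\sum_{uv\in E(G)}\|p_u-p_v\|_1\le\delta n$.
\end{fact}
\begin{proof}
Let $\eta:=\delta/10$ and $K:=K(\eta)$. We build a random partition. Let $U$ be the set of vertices not yet assigned to a part. Call a connected set $P\subseteq U$ \emph{light} if $|P|\le K$ and at most $4\eta|P|$ edges join $P$ to $U\setminus P$. By hyperfiniteness of $G[U]$, some disjoint light sets cover at least half of $U$.

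In one step, every light set draws an independent uniform number from $[0,1]$. It becomes a part if its number is the smallest among the light sets that meet it. A light set meets at most $d=d(K,\Delta)$ light sets, so a step removes at least $|U|/(2d)$ vertices in expectation. After a constant number of steps the expectation of $\Delta|U|$ is at most $\eta n$, and we turn the remaining vertices into singleton parts.

The expected number of edges between parts is at most $5\eta n$. Let $p_v$ be the distribution of the smallest vertex in the part of $v$. It depends only on an ordered ball of bounded radius. Moreover, $\|p_u-p_v\|_1$ is at most twice the probability that $u$ and $v$ lie in different parts.
\end{proof}

\begin{fact}\label{fac:sample}
Given finitely many probability distributions on a finite set $T$, there is a random map $h$ that sends each of them, $q$, to a point of its support, and satisfies $\Pr[h(q)\ne h(q')]\le\|q-q'\|_1$.
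\end{fact}
\begin{proof}
Draw independent uniform pairs $(a_j,y_j)\in T\times[0,1]$. Say that $q$ accepts $j$ if $y_j<q(a_j)$, and let $h(q):=a_j$ for the first accepted $j$. The values $h(q)$ and $h(q')$ can differ only if the first $j$ accepted by $q$ or $q'$ is not accepted by both. This has probability $\|q-q'\|_1/\sum_a\max\{q(a),q'(a)\}\le\|q-q'\|_1$.
\end{proof}

The idea of the next proof is to treat types as if they were identifiers. Nearby vertices of equal type are then treated alike. At a suitable scale, most such pairs come from a symmetry of a much larger ball.

\begin{lemma}\label{lem:nonuniform}
For every $\eps>0$ there is $t$ such that for every ordered $G\in\C$, some OI-algorithm of radius $t$ returns a selection $S$ with $\varphi(G,S)\le\psi^*(G)+\eps n$.
\end{lemma}
\begin{proof}
We fix the constants in the following order. Let $\delta:=\eps/(6L)$, and take $K,r_0$ from Fact~\ref{fac:reiter}. Take $k,C$ from Lemma~\ref{lem:copy} for $N:=\beta(K)$ and error $\eps/3$. Put
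\[
D:=r_0+3K+k,\qquad m:=\lceil 3C\beta(k+K)\beta(2K+1)/\eps\rceil .
\]

\noindent\emph{The scale.}
Call $x$ \emph{unstable at $R$} if some $y\in B(x,2K+1)$ has $\tau_R(y)=\tau_R(x)$ but $\tau_{R+D}(y)\ne\tau_{R+D}(x)$. Types that differ at one radius differ at all larger radii. So a pair $(x,y)$ is a witness for at most one $R\in\{D,2D,\dots,mD\}$. We fix such an $R$ at which at most $\beta(2K+1)n/m$ vertices of $G$ are unstable.

\medskip\noindent\emph{The clusters.}
Let $q_v$ be the distribution of $\tau_R(x)$ when $x$ is drawn from $p_v$. Then $\|q_u-q_v\|_1\le\|p_u-p_v\|_1$. Only finitely many distributions $q_v$ can arise in $\C$. By Facts~\ref{fac:reiter} and~\ref{fac:sample}, we can fix a map $h$ such that the values $c(v):=h(q_v)$ differ on the two ends of at most $\delta n$ edges of $G$. Delete these edges and call the result $G'$. The components of $G'$ are induced subgraphs of $G$, so they belong to $\C$.

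The type $c(v)$ lies in the support of $q_v$. So some vertex of $B_G(v,K)$ has $\tau_R$ equal to $c(v)$. Call the smallest such vertex the \emph{anchor} $a(v)$. Let $\lambda(v)\in\{1,\dots,N\}$ be the rank of $v$ in the ordered ball $B_G(a(v),K)$. With $R$ and $h$ fixed, $c(v)$ and $\lambda(v)$ are determined by the type $\tau_{R+r_0+2K}(v)$ in $G$.

\medskip\noindent\emph{Most vertices are periodic.}
Suppose that $B_G(v,k+K)$ contains no unstable vertex. We claim that $v$ is $k$-periodic in $(G',\lambda)$. Let $u,w\in B_{G'}(v,k)$ have the same colour, and join them by a path inside this ball. The function $c$ is constant on the path. The anchors of two consecutive vertices are at distance at most $2K+1$, have the same type $\tau_R$, and are not unstable. Hence they have the same type $\tau_{R+D}$. Following the path, we get $\tau_{R+D}(a(u))=\tau_{R+D}(a(w))$.

The isomorphism between these two balls maps $B_G(a(u),K)$ onto $B_G(a(w),K)$ and preserves the order. Since $\lambda(u)=\lambda(w)$, it maps $u$ to $w$. So $u$ and $w$ have the same type of radius $R+D-K=(R+r_0+2K)+k$ in $G$. This type determines $c$ and $\lambda$ within distance $k$, and hence the coloured ball of radius $k$ in $G'$. The claim follows.

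Thus the set $Z$ of vertices that are not $k$-periodic in $(G',\lambda)$ satisfies
\[
|Z|\le\beta(k+K)\beta(2K+1)n/m\le\eps n/(3C).
\]
Run the algorithm of Lemma~\ref{lem:copy} on every component of $(G',\lambda)$. By that lemma and Fact~\ref{fac:lip}(a),
\[
\varphi(G,S)\le\varphi(G',S)+L\delta n\le\psi^*(G')+\tfrac23\eps n+L\delta n\le\psi^*(G)+\eps n .
\]
We chose $R$ and $h$ depending on $G$. Once they are fixed, the whole procedure is an OI-algorithm, and its radius is bounded independently of $G$ because $R\le mD$.
\end{proof}

\begin{theorem}\label{thm:additive}
If the cost functions $\varphi$ and $\psi$ satisfy \eqref{eq:hyp}, then for every $\eps>0$ the OI-algorithm \textit{LocalMinimise} returns, on every ordered $G\in\C$, a selection $S$ with $\varphi(G,S)\le\psi^*(G)+\eps|G|$.
\end{theorem}
\begin{proof}
By Lemma~\ref{lem:nonuniform}, one of the selections $B_j(G)$ costs at most $\psi^*(G)+\eps n/2$. By Lemma~\ref{lem:merge}, the merges together lose at most $\eps n/2$ against the cheapest of them.
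\end{proof}

We now return to covering and packing problems. Write $\rho:=\rho(\Pi,\C)$.

\begin{lemma}\label{lem:upper}
Under the assumptions of Theorem~\ref{thm:main}, $\alpha_{\ID}(\Pi,\C)\le\rho$.
\end{lemma}
\begin{proof}
Assume that $\rho<\infty$. In a vertex problem let $w_S(v)$ be the indicator of $v\in S$. In an edge problem let it be half the number of edges of $S$ at $v$. Elements of the other kind are ignored. Let $\Lambda$ bound the number of elements in a ball of radius $r$.

For a covering problem put
\[
\varphi(G,S,v):=w_S(v)+\Lambda\cdot[\,v\text{ rejects }S\,].
\]
Any $S$ can be repaired locally: each rejecting vertex adds all vertices (respectively edges) of its ball. By monotonicity the result is feasible, and its size is at most $\varphi(G,S)$. In particular $\varphi^*=\OPT$.

Take $\psi:=\rho\varphi$. For an infinite periodic graph,
\[
\per_\varphi(H,\Gamma)\le\per(H,\Gamma)\le\rho\den(H)=\den_\psi(H).
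\]
For a finite one, \eqref{eq:hyp} holds because $\rho\ge1$. Theorem~\ref{thm:additive} and the repair give a feasible set of size at most $\rho\,\OPT(G)+\eps n$.

For a packing problem, replace $w_S(v)$ by $-w_S(v)$ and repair by removing elements. Now $\varphi^*=-\OPT$, and $\psi:=\varphi/\rho$ satisfies \eqref{eq:hyp}. We obtain a feasible set of size at least $\OPT(G)/\rho-\eps n$.

In both cases, isolated vertices can decide optimally by themselves. On the rest of the graph $\eps n\le(\eps/c)\OPT$, because the optimum is linear. Since $\eps$ is arbitrary, the lemma follows.
\end{proof}

\begin{lemma}\label{lem:lower}
Under the assumptions of Theorem~\ref{thm:main}, $\alpha_{\ID}(\Pi,\C)\ge\rho$.
\end{lemma}
\begin{proof}
Let $A$ be an ID-algorithm of radius $t$ for $\Pi$ on $\C$. Let $(H,\Gamma)$ be an infinite periodic graph with an invariant order and orbit representatives $v_1,\dots,v_m$. For a small $\delta>0$, choose $F$ with $\partial F\le\delta|F|$ such that $\OPT(H[F])/|F|$ is within $\delta$ of $\den(H)$. The graph $H$ contains arbitrarily many translates of $F$ that are pairwise disjoint and non-adjacent. So the disjoint union $G$ of $q$ copies of $H[F]$ lies in $\C$ for every $q$. Put $n:=q|F|$ and $b:=\beta(t)$.

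Colour each $b$-element set $I\subseteq\{1,\dots,n\}$ by a list of $m$ outputs. The $i$-th entry is the output of $A$ at $v_i$ when $B_H(v_i,t)$ receives the smallest members of $I$ in increasing order. The number of colours is bounded independently of $n$. By Ramsey's theorem there is $n_0$, independent of $n$, such that any $n_0$ identifiers contain $|F|+b$ whose $b$-element subsets all have the same colour.

While at least $n_0$ identifiers are unused, we find such a set among them and give its $|F|$ smallest members to a new copy of $H[F]$, in the order of $H$. The remaining copies, which have fewer than $n_0$ vertices in total, are numbered arbitrarily.

Consider a copy treated in the first way. Let $v\in F$ lie in the orbit of $v_i$, with $B_H(v,t)$ inside $F$. Its identifiers can be extended to a $b$-element set by the spare larger ones. So the output at $v$ is the $i$-th entry of the common colour. These entries define an invariant selection $S$ of $H$.

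Call $v\in F$ \emph{deep} if $B_H(v,t+r)$ lies inside $F$. At most $\beta(t+r)\partial F$ vertices of $F$ are not deep. By Fact~\ref{fac:equi}, every orbit contains a deep vertex if $\delta$ is small. A deep vertex sees the same $r$-ball in $S$ as in the output of $A$, which is feasible. Hence $S$ is feasible. Again by Fact~\ref{fac:equi}, the number of elements that $A$ selects in this copy differs from $|F|$ times the density of $S$ by $O(\delta|F|)$. The implied constant depends only on $H$, $\Gamma$, $t$ and $r$.

Let $q\to\infty$ and then $\delta\to0$. It follows that the ratio of $A$ is at least the gap of $(H,\Gamma)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
The equality is given by Lemmas~\ref{lem:upper} and~\ref{lem:lower}.

Suppose that $\C$ excludes a minor, and let $(H,\Gamma)$ be an infinite periodic graph. Then $H$ excludes the same minor. By (i), the group $\Gamma$ is finitely generated and quasi-isometric to $H$, and by (iii) it is amenable. We use two known results. A connected locally finite quasi-transitive graph that excludes a finite minor is quasi-isometric to a planar graph \cite{EG}. A finitely generated group that is quasi-isometric to a planar graph is virtually a free product of free groups and surface groups \cite{Mac}.

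An amenable group contains no free group of rank two, so $\Gamma$ is virtually $\Z$ or virtually $\Z^2$. Being torsion-free, it is $\Z$, $\Z^2$ or the Klein bottle group.
\end{proof}

These three groups are amenable and left-orderable. So for them, conditions (ii) and (iii) of Definition~\ref{def:periodic} follow from (i).

\section{Identifiers help in planar graphs}\label{sec:sep}

In a $4$-regular graph, a port numbering can make all vertices look alike. An order can do this only if the graph looks like a Cayley graph of a torsion-free group. In the plane this forces many $4$-cycles.

\subsection{Algorithms with identifiers}

Let $(H,\Gamma)$ be a periodic graph and let $O$ be a vertex orbit. Identify $O$ with $\Gamma$ by choosing a base vertex. The neighbours of $\gamma$ in $H[O]$ are the elements $\gamma s$, where $s$ runs through a fixed set closed under inverses. As $\Gamma$ has no involutions, $H[O]$ is regular of even degree.

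\begin{lemma}\label{lem:squares}
Let $(H,\Gamma)$ be a periodic graph over a class of planar graphs, and let $H[O]$ be $4$-regular. Then there is a family of $4$-cycles of $H[O]$, possibly with repetitions, that covers every edge of $H[O]$ exactly twice.
\end{lemma}
\begin{proof}
Let the neighbours of $\gamma$ be $\gamma a^{\pm1}$ and $\gamma b^{\pm1}$. By (iii) and Fact~\ref{fac:equi}, $H[O]$ has finite subgraphs of average degree arbitrarily close to $4$. A planar graph without cycles of length at most $4$ has average degree below $10/3$. So some cyclically reduced word $w$ in $a^{\pm1},b^{\pm1}$, of length $3$ or $4$, equals $1$ in $\Gamma$.

Both letters occur in $w$, because $\Gamma$ is torsion-free. If one of them occurs only once, then it is a power of the other, and we replace $w$ by $aba^{-1}b^{-1}$. Hence we may assume that $w$ has length $4$ and contains each letter twice. For every $\gamma\in\Gamma$, take the closed walk that starts at $\gamma$ and reads $w$. It does not backtrack, so it is a $4$-cycle. Every edge is traversed by these walks exactly twice in total.
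\end{proof}

To handle large degrees in EDS, we compare the algorithm with a relaxed problem. For a finite graph $G$, let
\[
\psi^*(G):=\min\{3|M|+2|J|: M\subseteq E(G),\ J\subseteq V(G),\ V(M)\cup J\text{ is a vertex cover}\}.
\]
This is the optimum of a cost function $\psi$ of radius $2$, which charges $3$ for a selected edge, $2$ for a selected vertex and $2$ for an uncovered edge. Some optimal pair has $M$ a matching and $J\cap V(M)=\emptyset$. Indeed, keep a maximal matching inside $M$, and replace each other edge of $M$ by its unmatched end, if it has one.

\begin{lemma}\label{lem:eds}
Every periodic graph $(H,\Gamma)$ over a class of planar graphs has an invariant edge dominating set of density at most $\den_\psi(H)$.
\end{lemma}
\begin{proof}
Let there be $m$ vertex orbits. Choose a maximal family of disjoint pairs of distinct adjacent orbits, say $\mu$ pairs, and call their members \emph{matched}. For each pair select one orbit of edges between its two members. This is a perfect matching between them. Call an unmatched orbit $O$ \emph{cyclic} if $H[O]$ has an edge, and let there be $\nu$ of those. In each cyclic orbit select one orbit of edges. It touches all vertices of $O$.

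By maximality, every edge has an end in a matched orbit or lies inside a cyclic orbit. So the selected edges form an invariant edge dominating set of density $(\mu+\nu)/m$.

Let $F$ be finite, and let $(M,J)$ be an optimal pair for $H[F]$ as above. Put $X:=V(M)\cup J$. Constants in $O(\cdot)$ may depend on $(H,\Gamma)$. It suffices to show that
\begin{equation}\label{eq:edsgoal}
(\mu+\nu)|F|/m\le3|M|+2|J|+O(\partial F).
\end{equation}
By Fact~\ref{fac:equi}, the selected perfect matchings have $\mu|F|/m-O(\partial F)$ edges inside $F$. So $X$ has at least that many vertices in matched orbits.

For a cyclic orbit $O$, put $n_O:=|F\cap O|$ and $X_O:=X\cap O$, and let $k_O$ count the edges of $M$ inside $O$. We claim that
\begin{equation}\label{eq:orbit}
n_O\le2|X_O|-k_O+O(\partial F).
\end{equation}
Let $H[O]$ be $2\ell$-regular, and let $X_O$ span $e$ edges. The set $I:=(F\cap O)\setminus X$ is independent. Counting the edges between $I$ and $X_O$ gives $2\ell|I|-\partial F\le2\ell|X_O|-2e$. Hence
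\[
n_O\le2|X_O|-e/\ell+\partial F .
\]
We distinguish three cases.
\begin{itemize}
\item If $\ell=1$, then \eqref{eq:orbit} follows from $e\ge k_O$.
\item If $\ell=2$, take the $4$-cycles of Lemma~\ref{lem:squares}. Call an edge \emph{extra} if both its ends are in $X_O$ and it is not in $M$. A $4$-cycle inside $F$ has at least as many extra edges as edges of $M$. Indeed, if it has two edges of $M$, then the other two are extra. If it has exactly one, then the opposite edge has an end in $X$, which gives an extra edge. Only $O(\partial F)$ of the cycles meet both $F$ and its complement. Summing over the cycles, $2k_O\le2(e-k_O)+O(\partial F)$. So $e/2\ge k_O-O(\partial F)$, as required.
\item If $\ell\ge3$, we use that the bipartite planar graph between $I$ and $X_O$ has at most $2n_O$ edges. Thus $6|I|\le2n_O+\partial F$, and so $n_O\le\frac32|X_O|+\partial F$. Now \eqref{eq:orbit} follows from $k_O\le|X_O|/2$.
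\end{itemize}
Add the bound for the matched orbits to the bounds \eqref{eq:orbit}, and use $n_O=|F|/m\pm O(\partial F)$. On the right-hand side, a vertex of $J$ contributes at most $2$. An edge of $M$ with an end in a matched orbit contributes at most $1+2$. Any other edge of $M$ lies inside a cyclic orbit and contributes $2+2-1$. This proves \eqref{eq:edsgoal}.
\end{proof}

\begin{lemma}\label{lem:edsalg}
For every $\eps>0$ there is a local $(3+\eps)$-approximation algorithm for EDS on all planar graphs, with messages of $O(\log n)$ bits.
\end{lemma}
\begin{proof}
Fix $\Delta\ge2+8/\eps$, and call a vertex \emph{heavy} if its degree exceeds $\Delta$. Each heavy vertex selects one incident edge. Delete the heavy vertices, then the isolated ones, and call the rest $G_0$. It is planar, with maximum degree at most $\Delta$.

Let $\varphi$ be the cost function of EDS from the proof of Lemma~\ref{lem:upper}. By Lemma~\ref{lem:eds}, the pair $\varphi,\psi$ satisfies \eqref{eq:hyp} for planar graphs of maximum degree at most $\Delta$. Theorem~\ref{thm:additive} and the repair give an edge dominating set of $G_0$ of size at most $\psi^*(G_0)+\eta|G_0|$, where $\eta:=\eps/(4(\Delta+1))$. Together with the edges selected by the heavy vertices, it dominates all edges of $G$.

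Fix an optimal solution for $G$. Let it have $s$ edges, of which $s_i$ have exactly $i$ heavy ends. The set $T$ of its ends is a vertex cover with $|T|\le2s$. Hence $|G_0|\le2s(\Delta+1)$. Take for $M$ its edges without heavy ends, and for $J$ the ends in $G_0$ of its edges with one heavy end. This shows that $\psi^*(G_0)\le3s_0+2s_1$.

At most $s_1+2s_2$ heavy vertices lie in $T$. If $z$ heavy vertices lie outside $T$, then all their neighbours are in $T$. By planarity $\Delta z\le2(z+2s)$, so $z\le\eps s/2$. Altogether we select at most
\[
(3s_0+2s_1)+\eps s/2+(s_1+2s_2)+\eps s/2\le(3+\eps)s
\]
edges.
\end{proof}

\subsection{Anonymous algorithms}

The following symmetry argument is standard \cite{Ang,Suo}.

\begin{fact}\label{fac:po}
Every $4$-regular graph $G$ has a port numbering and an orientation on which any deterministic PO-algorithm for MDS or EDS selects at least $|G|$ elements.
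\end{fact}
\begin{proof}
By Petersen's theorem, $G$ is a union of two edge-disjoint $2$-factors. Orient their cycles. At each vertex, give ports $1$ and $2$ to the outgoing and incoming edges of the first factor, and ports $3$ and $4$ to those of the second. All vertices are then in the same state in every round, so they produce the same output. A nonempty output thus contains all vertices, or all edges of a $2$-factor.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:sep}]
Both classes of bounded degree in the theorem are hereditary and hyperfinite. The two-way infinite path with its translations is periodic over both. For EDS and for MDS it has $\per=1$ and $\den=1/3$. So Lemma~\ref{lem:lower} gives $\alpha_{\ID}\ge3$ in all cases, a bound that goes back to \cite{CHW,LW}.

(a) Lemma~\ref{lem:edsalg} gives $\alpha_{\ID}\le3$. For the PO model, take the $8$ corners and the $6$ face centres of a cube. Join each centre to the four corners of its face, and add four parallel edges of the cube. This graph is planar and $4$-regular, and it has $14$ vertices. The four cube edges touch all corners, so they dominate all edges. By Fact~\ref{fac:po}, $\alpha_{\PO}\ge14/4=7/2$. For maximum degree at most $4$, the algorithm of \cite{Suo} attains $7/2$.

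(b) Let $(H,\Gamma)$ be an infinite periodic graph over the class. If it has one vertex orbit, then $H$ is regular of degree $2$ or $4$. Lemma~\ref{lem:squares} excludes degree $4$, so $H$ is the infinite path and the gap is $3$.

If it has at least two orbits, properly $2$-colour a spanning tree of the quotient graph. The smaller colour class gives an invariant dominating set of density at most $1/2$. Since a vertex dominates at most five vertices, $\den(H)\ge1/5$, and the gap is at most $5/2$. By Theorem~\ref{thm:main}, $\alpha_{\ID}=3$.

For the PO model take the graph of the icosidodecahedron. It is planar and $4$-regular, with $30$ vertices. It has no $4$-cycle, being the line graph of the dodecahedron, which is cubic and has girth $5$. Seen from the centre of the solid, adjacent vertices are $36^\circ$ apart, and six vertices lie on three perpendicular axes. The closed neighbourhoods of these six are therefore disjoint, so they cover all $30$ vertices. By Fact~\ref{fac:po}, $\alpha_{\PO}\ge30/6=5$. Selecting all vertices attains this ratio.
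\end{proof}

\section{Conclusion}\label{sec:concl}

In planar and minor-free graphs of bounded degree, a deterministic local algorithm for a covering or packing problem with linear optimum must lose the periodicity gap, and it need lose no more than that, up to any $\eps>0$. Identifiers matter because they remove all symmetries of finite order. For edge domination in planar graphs they lower the optimal ratio to $3$, whereas anonymous algorithms cannot beat $7/2$.

Three questions remain. First, Lemma~\ref{lem:copy} uses compactness, so we have no explicit bound on the running time in terms of $\eps$. Second, Theorem~\ref{thm:main} assumes bounded degree, and we removed this assumption only for EDS. Third, we have no corresponding formula for the PO model. The function \textit{Merge} has to see the short cycles around a vertex, and an anonymous node cannot detect them. In particular, we do not know whether $7/2$ is the optimal anonymous ratio for EDS in all planar graphs.

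\end{document}
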